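\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[On the complete list of homogeneous constraints for INB lattice]{On the complete list of homogeneous polynomial constraints for Itoh-Narita-Bogoyavlenskii lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify homogeneous polynomials $I=I[a]$ whose derivative along the Itoh-Narita-Bogoyavlenskii lattice lies in the ideal generated by the constraint $I_{i+1}=I_i$. The classification covers every degree $m\geq 3$, and degree $2$ for nonnegative coefficients. The orders of the lattice and of the constraint are arbitrary. There are exactly three series: the polynomials found by Svinin, a cyclotomic series attached to the stationary equations, and certain monomials. All resulting constraints are consistent with the whole hierarchy.
\end{abstract}

\pacs{02.30.Ik}

\noindent{\it Keywords}: Itoh-Narita-Bogoyavlenskii lattice, compatible constraints, classification

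\section{Introduction}

The purpose of this paper is to find all constraints of a certain natural form which are compatible with the Itoh-Narita-Bogoyavlenskii (INB) lattice \cite{itoh}, \cite{narita}, \cite{bog}
\begin{equation}
a_i^{\prime}=a_i\left(\sum_{k=1}^na_{i-k}-\sum_{k=1}^na_{i+k}\right),\qquad i\in\mathbb{Z}.
\label{inb}
\end{equation}
Here $n\geq 1$ is fixed, and $n=1$ gives the Volterra lattice. Building on \cite{s08}, Svinin \cite{s09} introduced the polynomials
\[
\fl
T^{(n,m)}_s(i)=\sum_{0\leq j_0<\cdots<j_{m-1}\leq s}\;\prod_{k=0}^{m-1}a_{i+kn+j_k},\qquad
S^{(n,m)}_s(i)=\sum_{s\geq j_0\geq\cdots\geq j_{m-1}\geq 0}\;\prod_{k=0}^{m-1}a_{i+kn+j_k}.
\]
Theorem 3 of \cite{s09} says that the constraint $I_{i+1}=I_i$ is consistent with the INB hierarchy whenever $I$ is one of them. The common value of the $I_i$ is then an integral of motion. Periodicity conditions $I_{i+d}=I_i$ with $d>1$ were left open there, with the suggestion that they might give nothing new.

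The construction was later extended to other lattices and to non-homogeneous polynomials \cite{s11}, \cite{s14}, and first integrals were studied in \cite{s16}. Hone, Roberts and Vanhaecke \cite{hrv} obtained integrable maps of every genus compatible with the Volterra lattice. Adler \cite{adler22} considered non-autonomous constraints for (\ref{inb}). These works construct constraints. We know of no result saying that a list of such polynomials is complete.

Let $D$ be the derivative by virtue of (\ref{inb}). We call a nonzero homogeneous polynomial $I\in\mathbb{C}[a_j : j\in\mathbb{Z}]$ {\it admissible} if $DI$ belongs to the ideal generated by all differences $I_{i+1}-I_i$. Thus the constraint is preserved and $I$ is conserved, by virtue of a polynomial identity. Only the flow (\ref{inb}) enters this definition.

Our main result, Theorem 1, lists all admissible polynomials of degree $m\geq 3$, and those of degree $2$ with nonnegative coefficients. In particular, it covers all nonlinear sums of monomials, which is the form of $I$ considered in \cite{s09}. For $n=1$, and for polynomials of order at least $2mn$, it is the exact converse of Svinin's theorem. For $n\geq 2$ two further series appear in lower orders. One of them comes from partial summation of stationary equations; for $m=2$ the complete summation, with periodic constants, is contained in formula (62) of \cite{adler22}. The main new point is that nothing else exists.

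The three series are constructed in Section 2, and completeness is proved in Section 3. One step borrows the use of formal series in the shift operator from the symmetry approach, see \cite{adler14}. Section 4 deals with periods $d>1$ and with the Volterra lattice.

\section{Preliminaries on admissible polynomials}

\subsection{The determining equation}

Let $\Lambda a_j=a_{j+1}$, $I_i=\Lambda^iI$, $\partial_j=\partial/\partial a_j$ and $\theta_j=a_j\partial_j$. Composition of operators is marked by $\circ$ where confusion is possible, and $\propto$ means equality up to a nonzero constant factor. We have
\[
Da_0=a_0(Ka_0),\qquad D=\sum_ja_j\sum_{k=1}^n(\theta_{j+k}-\theta_{j-k}),
\]
where
\[
\fl
K=\sum_{k=1}^n(\Lambda^{-k}-\Lambda^k)=(1-\Lambda)\Lambda^{-n}\chi(\Lambda),\qquad
\chi(x)=(1+\cdots+x^{n-1})(1+\cdots+x^n).
\]
The {\it gaps} of a monomial are the differences of its consecutive indices, listed in increasing order with multiplicity. Its {\it width} is the sum of the gaps, and its {\it shape} is its class modulo shifts. The {\it order} of a polynomial is the difference of its extreme indices.

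Polynomials without constant term form a free $\mathbb{C}[\Lambda^{\pm1}]$-module with one generator for each shape. So the shifts of a nonconstant polynomial are linearly independent. Moreover, if $g\in\mathbb{C}[\Lambda^{\pm1}]$ and $g(1)=0$, then the coefficients of $gI$ at the monomials of any one shape sum to zero.

By homogeneity, $I$ is admissible if and only if
\begin{equation}
\fl
DI={\cal C}I,\qquad {\cal C}=\sum_{j,r}c_{j,r}a_j\Lambda^r=\sum_rc_r\Lambda^r=\sum_ja_jC_j(\Lambda),\qquad C_j(1)=0\;\;\forall j,
\label{det}
\end{equation}
with finitely many constants $c_{j,r}\neq0$. We call ${\cal C}$ the {\it cofactor}. The $c_r$ are linear forms with sum zero, and every nonzero $C_j$ contains at least two powers of $\Lambda$. If $a_N$ is the highest variable of $I$, then applying $\partial_j$ to (\ref{det}) gives
\begin{equation}
C_jI+\sum_rc_r\Lambda^r\partial_{j-r}I+\sum_{i\geq j-n}\theta_iI=0,\qquad j>N.
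\label{dj}
\end{equation}
The {\it reflection} $a_j\mapsto a_{-j}$ sends $D$ to $-D$ and $\Lambda$ to $\Lambda^{-1}$, so it preserves admissibility.

\subsection{Three series of admissible polynomials}

As in \cite{s14}, we use the powers of a Lax operator. Put $Q=\Lambda+a_0\Lambda^{n+1}$ and $Q^r=\sum_{k\geq0}q^r_k\Lambda^{r+kn}$ for $r\in\mathbb{Z}$. Expanding the powers of $Q$ and of $Q^{-1}=\Lambda^{-1}\circ\sum_{l\geq 0}(-a_0\Lambda^n)^l$ gives
\[
q_k^{s+1}=T_s^{(n,k)}(0),\qquad q_k^{-s-1}=(-1)^kS_s^{(n,k)}(-s-1),\qquad s\geq0.
\]

{\bf Proposition 1.} {\it The polynomial $u=q^r_k$ satisfies $Du={\cal E}_pu$, where $p=r+kn$ and
\begin{equation}
{\cal E}_p=\sum_{j=1}^n\left(a_{-j}(1-\Lambda^{n+1-j})+a_{p-j}(\Lambda^{-j}-1)\right).
\label{Ep}
\end{equation}}

{\bf Proof.} Equation (\ref{inb}) reads $DQ=[Q,\Lambda^{-n}-v]$ with $v=a_{-1}+\cdots+a_{-n}$. The same equation holds for $Q^r$, whence $Du=(1-\Lambda^{-n})q^r_{k+1}+(v-\Lambda^pv)u$. From $[Q,Q^r]=0$ we get
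\begin{equation}
(\Lambda-1)q^r_{k+1}=a_pu-a_0\Lambda^{n+1}u.
\label{rec}
\end{equation}
It remains to apply $\Lambda^{-1}+\cdots+\Lambda^{-n}$ to (\ref{rec}). $\Box$

Next, define
\begin{equation}
\rho_m=\sum a_{k_0}\cdots a_{k_{m-1}},\qquad k_0=k_m=0,\qquad k_{l+1}-k_l\leq n.
\label{rho}
\end{equation}
For example, $\rho_1=a_0$ and $\rho_2=a_0(a_{-n}+\cdots+a_n)$. Comparison with the definition of $S$ shows that $\rho_m=(-1)^{m-1}a_0\Lambda^{n+1}u$ for $u=q_{m-1}^{-mn-1}$. Here $p=-n-1$, so by Proposition 1 the polynomial $w=\Lambda^{n+1}u$ satisfies $Dw=K(a_0w)-w(Ka_0)$. Hence
\begin{equation}
D\rho_m=a_0K\rho_m.
\label{Drho}
\end{equation}
For the same $u$, relation (\ref{rec}) and $Q^{r+1}=Q^rQ$ give
\begin{equation}
\fl
S^{(n,m)}_{mn}(-mn-1)=\sum_{j=1}^{n+1}\Lambda^{-j}\rho_m,\qquad
S^{(n,m)}_{mn-1}(-mn)=\sum_{j=1}^{n}\Lambda^{-j}\rho_m.
\label{Srho}
\end{equation}
The pairwise commuting flows of the hierarchy are given in \cite{s09} by $\partial a_0/\partial t_s=(-1)^sa_0(\Lambda^{n+1}-1)S^{(n,s)}_{sn-1}(-sn)$. By (\ref{Srho}) they are, up to sign, $D_sa_0=a_0K\rho_s$, with $D_1=D$.

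{\bf Proposition 2.} {\it The following polynomials are admissible, and for each of them the constraint $I_{i+1}=I_i$ is consistent with the INB hierarchy:

{\rm (i)} $T_s^{(n,m)}$ with $s\geq m-1$, and $S_s^{(n,m)}$ with $s\geq0$;

{\rm (ii)} $f(\Lambda)\rho_m$, where $f$ divides $\chi$ in $\mathbb{C}[x]$;

{\rm (iii)} $\Pi_e=a_0a_e\cdots a_{(m-1)e}$, where $e\geq1$ divides $n$ or $n+1$.}

{\bf Proof.} For (i), admissibility is Proposition 1, and consistency with the hierarchy is Theorem 3 of \cite{s09}. In the other cases we show that every $D_sI$ lies in the ideal generated by the constraint.

Commutativity of the flows gives $KD_s\rho_m=KD_m\rho_s$. Therefore $D_s\rho_m=D_m\rho_s=\sum_j(\theta_j\rho_s)\Lambda^jK\rho_m$. Since $(\Lambda-1)f(\Lambda)$ divides $K$, this settles (ii). By (\ref{Drho}), the cofactor is $f\circ a_0K\circ f^{-1}$.

In case (iii), $K_e=K/(\Lambda^e-1)$ is a Laurent polynomial, and $D_s\Pi_e=\Pi_e\cdot(\Lambda^{me}-1)K_e\rho_s$. The second factor lies in the ideal generated by the differences $a_{j+me}-a_j$. Modulo the constraint,
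\[
\Pi_e(a_{j+me}-a_j)\equiv(\Lambda^j\Pi_e)(a_{j+me}-a_j)=a_j(\Lambda^{j+e}\Pi_e-\Lambda^j\Pi_e)\equiv0.\qquad\Box
\]

\section{Classification of constraints for INB lattice}

\subsection{The main theorem}

{\bf Theorem 1.} {\it Let $I$ be a nonzero homogeneous polynomial of degree $m\geq3$, or of degree $m=2$ with nonnegative coefficients. Then $I$ is admissible if and only if, up to a shift and a constant factor, it belongs to one of the series {\rm (i)}, {\rm (ii)}, {\rm (iii)}.}

In view of Proposition 2, only necessity has to be proved. We first show that the dependence of $I$ on its highest variable is of one of three types, and then treat the types in turn. Each series is invariant under the reflection, up to shifts and constant factors. Nonnegativity for $m=2$ is used once in Section 3.3 and once in Section 3.4.

\subsection{Extreme variables}

{\bf Lemma 1.} {\it Let $A$ be homogeneous of degree $m-1\geq1$. If $\ell'A=\ell\,\Lambda^nA\neq0$ with linear forms $\ell,\ell'$, then $A\propto\prod_{k=0}^{m-2}\Lambda^{kn}\ell$.}

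{\bf Proof.} The shift $\Lambda^n$ permutes irreducible polynomials, taken up to constants, without finite orbits. The first factor of $A$ in any orbit does not divide $\Lambda^nA$. So it is $\ell$, and it is simple. Now compare successively the multiplicities of $\Lambda^n\ell,\Lambda^{2n}\ell,\ldots$ on the two sides. $\Box$

{\bf Proposition 3.} {\it Let $I\neq 0$ be a solution of (\ref{det}) of degree $m\geq2$ with extreme variables $a_0$ and $a_N$. Then $c_r=0$ for $|r|>n$, and $I$ is linear in $a_0$ and in $a_N$. With $A=\partial_NI$, $\bar A=\partial_0I$ and $g=-C_{N+n}$, we have
\begin{equation}
gI=a_NA+c_n\Lambda^nA,
\label{top}
\end{equation}
and one of the following holds.

{\rm Type S:} $g=0$, $A\propto a_{N-n}a_{N-2n}\cdots a_{N-(m-1)n}$ and $c_n=-a_{N-(m-1)n}$.

{\rm Type T:} $g=1+g_1\Lambda^{-1}+\cdots+g_h\Lambda^{-h}$ with $g_h\neq0$ and $1\leq h\leq n$. Moreover $\bar A\propto\Lambda^{n+h}A$, and $a_{-h}$ occurs in $c_n$.

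{\rm Type P:} the highest exponent of $g$ is $n-e$ with $1\leq e<n$. For some linear form $\ell$, one has $A\propto\prod_{k=0}^{m-2}\Lambda^{ke}\ell$ and $c_n\propto\Lambda^{n-e}\ell$. The highest variable of $A$ is $a_{N-e}$. If $a_\alpha$ is its lowest variable, then $\Lambda^\alpha\bar A\propto a_N\partial_\alpha A$.}

{\bf Proof.} Let $r$ be the highest exponent in ${\cal C}$. If $r<n$ or ${\cal C}=0$, then (\ref{dj}) gives $C_{N+n}I=-\theta_NI\neq0$. This is impossible, because $C_{N+n}I$ then has order greater than $N$. So $r\geq n$.

Put $j=N+r$ in (\ref{dj}). We see that $c_{j,r}\Lambda^rI+c_r\Lambda^r\partial_NI$ does not depend on $a_j$. If $I$ has degree $\nu$ in $a_N$, the coefficient of $a_j^\nu$ gives $(\nu+1)c_{j,r}=0$, and then $\nu=1$. By reflection, $I$ is also linear in $a_0$. With $g=-C_{N+r}$ we have
\[
gI=\delta_{r,n}a_NA+c_r\Lambda^rA.
\]
If $g=0$, then $r=n$, and Lemma 1 gives type S. Otherwise let $i'<i<r$ be the extreme exponents of $g$. The extreme variables of $gI$ are $a_{i'}$ and $a_{N+i}$. It is linear in them, with coefficients proportional to $\Lambda^{i'}\bar A$ and $\Lambda^iA$. Let $a_\alpha$ be the lowest variable of $A$.

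Suppose that $r>n$ or $i'<\alpha$. Then $a_{i'}$ occurs on the right only in $c_r$, so $\Lambda^{i'}\bar A\propto\Lambda^rA$. Consequently $a_{N+i}$ is absent from $\Lambda^rA$. If $r>n$ or $i>0$, it occurs only in $c_r$, and we get the contradiction $\Lambda^iA\propto\Lambda^rA$. Hence $r=n$ and $i\leq0$. The coefficient of $a_N$ shows that the constant term of $g$ is $1$. This is type T with $h=-i'$; the bound $h\leq n$ follows from the reflected form of $r=n$.

It remains to consider $r=n$ and $i'\geq\alpha$, so that $i>0$. As before, $a_{N+i}$ cannot occur in $c_n$. So it is the highest variable of $\Lambda^nA$. Put $e=n-i$ and $A_1=\partial_{N-e}A$. The coefficient of $a_{N+i}$ gives $A=\ell\,\Lambda^eA_1$ with $\ell\propto\Lambda^{-i}c_n$.

If $A_1$ is not constant, then $a_{N-e}$ cannot occur in $\ell$, since this would give $A_1\propto\Lambda^eA_1$. Hence $a_{N-2e}$ is the highest variable of $A_1$, and $A_1=\ell\,\Lambda^e\partial_{N-2e}A_1$. Repeating this step gives the product form of $A$. Finally, $a_\alpha$ occurs on the right of (\ref{top}) only in $a_NA$. Thus $i'=\alpha$ and $\Lambda^\alpha\bar A\propto a_N\partial_\alpha A$. $\Box$

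The cofactor of $I$ is unique. Indeed, if ${\cal C}'$ were another one, then ${\cal C}+\Lambda^k\circ({\cal C}'-{\cal C})$ with large $k$ would be a cofactor with an exponent greater than $n$.

By reflection, the lower end of $I$ also has a type. If either end has type T, then $A$ involves only $a_j$ with $j<N-n$, and $\bar A$ only $a_j$ with $j>n$. This excludes types S and P. So it suffices to consider three cases: the upper end has type P, both ends have type T, or both have type S.

\subsection{The type P}

Here $n\geq2$. We show first that $\ell$ is a monomial. The lower end has type S or P, so $\bar A$ is a product of shifts of one linear form. As $\bar A$ is divisible by $a_{N-\alpha}$, it is a monomial. Hence so is $\partial_\alpha A\propto\prod_{k=1}^{m-2}\Lambda^{ke}\ell$, and the claim follows for $m\geq3$.

For $m=2$, write (\ref{top}) as $gI=a_NA+\gamma\Lambda^{n-e}(A\,\Lambda^eA)$. The widest shape gives $1+\gamma\,\partial_{N-e}A=0$. Setting all $a_j=1$ gives $1+\gamma A|_{a=1}=0$. Since the coefficients are nonnegative, $A\propto a_{N-e}$.

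Now (\ref{top}) and $g(1)=0$ give $gI=(1-\Lambda^{n-e})(a_NA)$. Therefore $I=u(\Lambda)\Pi_e$ with $u(1)\neq0$. Encode $a_j\Lambda^r\Pi_e$ by $x^jy^r$. The only coincidences among these monomials are the shifts of $a_{me}\Pi_e=a_0\Lambda^e\Pi_e$. Put $\Gamma=\sum c_{j,r}x^jy^r$ and $K_e(x)=K(x)/(x^e-1)$. Then (\ref{det}) becomes
\[
u(xy)(x^{me}-1)K_e(x)-\Gamma(x,y)u(y)=v(xy)(x^{me}-y^e)
\]
for some Laurent polynomial $v$. Setting $y=1$ gives $v=uK_e$, so
\begin{equation}
\Gamma(x,y)u(y)=u(xy)\left((x^{me}-1)K_e(x)-(x^{me}-y^e)K_e(xy)\right).
\label{gam}
\end{equation}
At infinity, $K_e(x)=-x^{n-e}(1+\nu x^{-1}+\cdots)$ with $\nu=1$ or $2$. Hence, for $y\neq0$, the bracket in (\ref{gam}) vanishes identically in $x$ only if $y=1$. It follows that $u$ has no nonzero roots, so it is a monomial. Then $K_e=v/u$ is a Laurent polynomial, which means that $e$ divides $n$ or $n+1$. Thus $I$ belongs to the series (iii).

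\subsection{The type T}

{\bf Lemma 2.} {\it Suppose that $I\neq0$ is homogeneous of degree $m$, and
\begin{equation}
gI=a_NA+\gamma a_{-h}\Lambda^nA,\qquad g\neq0,\quad g(1)=0,\quad \gamma\neq0,\quad h\geq1,
\label{cyc}
\end{equation}
where $A$ involves only $a_0,\ldots,a_{N-n-h}$. Complete the gaps $d_1,\ldots,d_{m-1}$ of a shape by a number $d_m$ so that their sum is $p=N+n+h$. Let $\Omega$ be the set of sequences $(d_1,\ldots,d_m)$ which occur in $a_NA$. Then $\Omega$ is invariant under cyclic permutations, all $d_k\geq n+h$, and all shapes of $I$ belong to $\Omega$.}

{\bf Proof.} If $a_N\mu$ has the sequence $(d_1,\ldots,d_m)$, then $a_{-h}\Lambda^n\mu$ has the sequence $(d_m,d_1,\ldots,d_{m-1})$. Each term on the right of (\ref{cyc}) contains a given shape at most once. Since $g(1)=0$, both contain the same shapes, and these are the shapes of $I$. This proves cyclic invariance. The inequality holds for $d_{m-1}$, hence for all $d_k$. $\Box$

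Let both ends of $I$ have type T. The relation $\bar A\propto\Lambda^{n+h}A$ shows that $h$ is the same for both. We proceed in three steps.

{\it Step 1. Relation (\ref{top}) has the form (\ref{cyc}).} The reflected relation is $C_{-n}I=a_0\bar A-c_{-n}\Lambda^{-n}\bar A$. Apply $\Lambda^{-h}$ to it, and subtract a multiple of the result from (\ref{top}) so as to remove the constant term of $g$. We get
\[
g'I=\ell\,\Lambda^nA-\ell'A,\qquad \ell=c_n-\gamma a_{-h},\quad\gamma\neq0,
\]
where $\ell'$ is linear, $g'(1)=0$, and the exponents of $g'$ lie in $[-h,-1]$. If $g'\neq0$, its highest exponent $-r$ exceeds $-h$. The variable $a_{N-r}$ is absent from $A$ and $\Lambda^nA$, so its coefficient gives a linear relation between $\Lambda^{-r}A$, $A$ and $\Lambda^nA$. Hence $g'=0$.

Suppose that $\ell\neq0$. Then $A\propto\prod_{k=0}^{m-2}\Lambda^{kn}\ell$ by Lemma 1, and
\[
gI=a_NA+\gamma a_{-h}\Lambda^nA+\ell\,\Lambda^nA.
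\]
For $m=2$, the shape with gap $n$ occurs only in the last term. By nonnegativity the sum of its coefficients is not zero, a contradiction.

For $m\geq3$, let $a_\alpha$ and $a_{N-e}$ be the extreme variables of $A$, so that $e>n$. All monomials of the last term are narrower than the widest ones of the first. Hence the widest parts of the first two terms agree up to a shift and a factor, that is, $\partial_\alpha A\propto\Lambda^e\partial_{N-e}A$. But the product form gives $\partial_\alpha A\propto\Lambda^n\partial_{N-e}A$, and this polynomial is not constant. Thus $\ell=0$, and Lemma 2 applies.

{\it Step 2. For $r>0$, the form $c_r$ involves only $a_j$ with $j<0$.} We use downward induction from $r=n$. Write $\equiv$ for equality modulo the variables with negative index. Equation (\ref{dj}) gives
\[
c_r\Lambda^rA+C_{N+r}I+\sum_{l=0}^{n-r}\theta_{N-l}I\equiv0.
\]
Suppose that $C_{N+r}$ has highest exponent $i>0$. The coefficient of $a_{N+i}$ gives $c_{N+r,i}\Lambda^iA+c_{N+i,r}\Lambda^rA=0$. Then $i=r$ and $2c_{N+r,r}=0$, a contradiction. So all exponents of $C_{N+r}$ lie in $[-n,0]$.

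Write $1/g=\sum_{l\geq0}\phi_l\Lambda^{-l}$. By (\ref{cyc}), $I\equiv\sum_l\phi_l\Lambda^{-l}(a_NA)$. In particular, $\theta_{N-l}I\equiv\phi_l\Lambda^{-l}(a_NA)$ for $l\leq n$. Let $c$ be the part of $c_r$ with nonnegative indices. Then
\begin{equation}
c\,\Lambda^rA\equiv\sum_{i\geq0}\beta_i\Lambda^{-i}(a_NA),
\label{prod}
\end{equation}
where $g\sum\beta_i\Lambda^{-i}=-C_{N+r}-g\sum_{l\leq n-r}\phi_l\Lambda^{-l}$ has degree less than $n+h$ in $\Lambda^{-1}$. So $\beta_i=-\sum_{k=1}^hg_k\beta_{i-k}$ for $i\geq n+h$. Consecutive indices $i$ with $\beta_i\neq0$ therefore differ by less than $n+h$.

Suppose that $c\neq0$. All shapes in (\ref{prod}) belong to $\Omega$. Hence the two factors on the left have no common variable, and nothing cancels in their product. Moreover, each index in $c$ differs from each index in $\Lambda^rA$ by at least $n+h$.

Let $d$ be the greatest entry of the sequences in $\Omega$, so that the least width is $p-d$. The highest indices of the monomials in (\ref{prod}) are exactly the numbers $N-i\geq p-d$ with $\beta_i\neq0$. Neighbouring ones differ by less than $n+h$. Therefore the highest variable comes from the same factor in all these monomials.

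Now take $a_j$ in $c$, so that $0\leq j\leq N$. Choose $\mu$ in $A$ such that $a_N\mu$ has $d_m=d$. Then $j$ lies below all indices of $\Lambda^r\mu$, since otherwise $a_j\Lambda^r\mu$ would be narrower than $p-d$. Next choose $\mu$ with $d_{m-1}=d$. The indices of $\Lambda^r\mu$ lie in $[0,N-d+r]$, an interval shorter than $p-d$, so now $j$ lies above all of them. Thus both factors supply a highest variable. This contradiction gives $c=0$.

{\it Step 3.} By reflection, $c_r$ with $r<0$ involves only $a_j$ with $j>N$. Since $\sum c_r=0$, we get $DI=0$ after setting $a_j=0$ for $j\notin[0,N]$.

Let $a_x\mu$ and $a_{x+1}\mu$ be monomials with indices in $[0,N]$ and all gaps greater than $n$. The coefficient of $a_xa_{x+1}\mu$ in $DI$ is the difference of their coefficients in $I$. Any two monomials with indices in $[0,N]$ and all gaps greater than $n$ are joined by such moves. By Lemma 2, $I$ has no other monomials. Hence $I\propto T_s^{(n,m)}(0)$ with $s=N-(m-1)n$.

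\subsection{The type S. The form of the cofactor}

Let both ends have type S. From now on we put $N=(m-1)n$ and $\Pi=\Pi_n$. We shift and rescale $I$ so that its extreme variables are $a_{-s}$ and $a_N$, with $s\geq0$, and
\[
\fl
\theta_NI=a_NA=\Pi,\qquad c_n=-a_0,\qquad\theta_{-s}I=\lambda\Lambda^{-s}\Pi,\qquad c_{-n}=a_b,\qquad b=N-s,
\]
where $\lambda\neq0$. The reflection $a_j\mapsto a_{b-j}$, followed by rescaling, preserves this normalization. A bar marks the quantities attached to the reflected polynomial. Our model is $S=S_s^{(n,m)}(-s)$. By Proposition 1, its cofactor is
\begin{equation}
{\cal E}=\sum_{i=0}^{n-1}\left(a_{-i}(1-\Lambda^{n-i})+a_{b+i}(\Lambda^{i-n}-1)\right).
\label{E}
\end{equation}

{\bf Lemma 3.} {\it Suppose also that the forms $c_r$ with $r>0$ involve only $a_j$ with $j\leq0$. Then every solution of degree $m$ of $DR={\cal C}R$ is a multiple of $I$.}

{\bf Proof.} Let $R\neq0$ have highest variable $a_{N'}$. In type P we would have $\ell\propto a_{e-n}$ and $N'+n=me>0$, while $C_{N'+n}$ has a positive exponent. This is excluded. In type T the extreme variables would be $a_h$ and $a_{b-h}$, while Lemma 2 gives monomials of width at least $(m-1)(n+1)>b$. So $R$ has type S, and $\theta_NR\propto\Pi$. Now apply this conclusion to $R$ minus a suitable multiple of $I$. $\Box$

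{\bf Lemma 4.} {\it Let $n\nmid k$, and let $\eta$ be a homogeneous Laurent polynomial of degree $0$. If $a_0\Lambda^n\eta-a_{-k}\eta$ is a linear form, then $\eta$ is constant.}

{\bf Proof.} The map $\tau\mu=a_0a_{-k}^{-1}\Lambda^n\mu$ permutes Laurent monomials. It has no finite orbits, since it raises the total degree in the variables $a_{in}$, $i\in\mathbb{Z}$. Let $\mu$ and $\tau^{\nu-1}\mu$ be the first and the last monomials of $\eta$ in some orbit. Both $a_{-k}\mu$ and $a_{-k}\tau^\nu\mu$ survive in $a_{-k}(\tau\eta-\eta)$, so they are variables. If $a_{-k}\mu=a_j$, then
\[
a_{-k}\tau^\nu\mu=a_{j+\nu n}\prod_{i=0}^{\nu-1}\frac{a_{in}}{a_{(i+1)n-k}}.
\]
Only $a_{j+\nu n}$ can cancel a denominator. Hence $\nu=1$, $j=-k$ and $\mu=1$. $\Box$

Put $\Theta=\sum_j(\theta_jI)\Lambda^j$ and $\Theta_0=\sum_j(\theta_j\rho_m)\Lambda^j$. Both operators have leading term $\Pi\Lambda^N$. So $G=\Theta\circ\Theta_0^{-1}=1+O(\Lambda^{-1})$ is a series in $\Lambda^{-1}$ whose coefficients are Laurent polynomials of degree $0$. Applying all $\theta_j$ to (\ref{det}) gives
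\[
D\Theta+\Theta\circ K\circ a_0={\cal C}\circ\Theta+\sum_ja_j(C_jI)\Lambda^j.
\]
In the same way, (\ref{Drho}) gives $D\Theta_0+\Theta_0\circ K\circ a_0=a_0K\circ\Theta_0+a_0(K\rho_m)$. Let $J\geq0$ be the largest index with $C_J\neq0$. Combining the two identities, we obtain
\begin{equation}
DG+G\circ a_0K-{\cal C}\circ G=O(\Lambda^{J-N}).
\label{G}
\end{equation}
In operator formulas, a series $f(t)=1+f_1t+\cdots$ with constant coefficients stands for $f(\Lambda^{-1})$.

{\bf Proposition 4.} {\it For $0\leq k\leq\min(s,n-1)$ we have $J<N+n-k$, and there is a series $f$ such that
\begin{equation}
G=f+O(\Lambda^{-k-1}),\qquad{\cal C}=f\circ a_0K\circ f^{-1}+O(\Lambda^{n-k-1}).
\label{first}
\end{equation}
If $s\leq n-2$, then $C_{b+n-1}=\beta(\Lambda^{-1}-1)$ for some constant $\beta$.}

{\bf Proof.} For $k=0$ this follows from (\ref{dj}) and the definition of type S. Let $1\leq k\leq\min(s+1,n-1)$, and assume the assertion for $k-1$. For $j=N+n-k$, equation (\ref{dj}) reads
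\begin{equation}
\fl
C_jI+c_{n-k}\Lambda^{n-k}A+\sum_{l=1}^kc_{n-k+l}\Lambda^{n-k+l}\partial_{N-l}I+\sum_{l=0}^k\theta_{N-l}I=0.
\label{depth}
\end{equation}
By (\ref{first}), the form $c_{n-k+l}$ with $l\geq1$ involves only $a_{l-k},\ldots,a_0$.

Suppose that $C_j\neq0$ has extreme exponents $i'<i$. If $i>0$, the monomial $\Lambda^i\Pi$ of $C_jI$ can cancel only against the second term of (\ref{depth}). This forces $i=n-k$ and $2c_{j,n-k}=0$, a contradiction. So $i\leq0$. If $i'-s<-k$, the monomial $\Lambda^{i'-s}\Pi$ again can cancel only against the second term. This forces $i'-s\in\{-k,n-k\}$, a contradiction. Hence $s-k\leq i'<i\leq0$. For $k=s+1$ this is the last assertion, and for $k\leq s$ it shows that $C_j=0$.

In the latter case the coefficient of $\Lambda^{n-k}$ on the left of (\ref{G}) vanishes. It equals $a_0\Lambda^n\eta-a_{-k}\eta$ plus a linear form, where $\eta$ is the coefficient of $\Lambda^{-k}$ in $G$. By Lemma 4, $\eta$ is a constant $f_k$, and (\ref{first}) follows. $\Box$

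For the rest of this subsection let $s\geq n-1$. Introduce the series
\[
U=(1-t)f,\qquad F=1/U,\qquad\Sigma=F/(1-t),\qquad V=\chi/f.
\]
Proposition 4 and its reflection determine ${\cal C}$ completely:
\begin{equation}
\fl
c_{n-k}=-\sum_{i+l=k}f_iF_la_{-i},\qquad c_{k-n}=\sum_{i+l=k}\bar f_i\bar F_la_{b+i}\quad(0\leq k<n),\qquad c_0=-\sum_{r\neq0}c_r.
\label{C}
\end{equation}
In particular, Lemma 3 applies. If
\begin{equation}
f\equiv\bar f\equiv(1-t)^{-1}\pmod{t^n},
\label{goal}
\end{equation}
then ${\cal C}={\cal E}$, and hence $I=S$. For $n=1$ condition (\ref{goal}) is automatic. So we may assume that $n\geq2$.

Let $\kappa=\min(2n-1,N+n-1-J)$. By (\ref{C}), $J\leq\max(0,b+n-1)$, so $\kappa\geq\min(2n-1,s)$. Put $L=\Lambda^n(1-\Lambda^{-1})^{-1}$.

{\bf Proposition 5.} {\it Let $s\geq n$. There are a linear form $\zeta=\sum_{j\neq0}\zeta_ja_j$ and constants $f_n,\ldots,f_\kappa$ such that
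\begin{eqnarray}
G&=&f\circ(1+L^{-1}\circ\zeta a_0^{-1})+O(\Lambda^{-\kappa-1}),\label{G2}\\
{\cal C}&=&f\circ(a_0K+\zeta-L^{-1}\circ\zeta L)\circ f^{-1}+O(\Lambda^{n-\kappa-1}).\label{C2}
\end{eqnarray}}

{\bf Proof.} Write $G=f\circ(1+H)$ and $f^{-1}\circ{\cal C}\circ f=a_0K+\Xi$. Here $H=O(\Lambda^{-n})$ and $\Xi=O(1)$, and the coefficients of $\Xi$ are linear forms. Since $K+L=O(1)$ and $\kappa<2n$, equation (\ref{G}) reduces to
\[
[a_0L,H]=\Xi+O(\Lambda^{n-\kappa-1}).
\]
If $H=\eta\Lambda^{-n}+\cdots$, then $(\Lambda^n-1)(a_{-n}\eta)$ is a linear form. Hence $a_{-n}\eta=\Lambda^{-n}\zeta$ for a linear form $\zeta$.

The series $H_1=L^{-1}\circ\zeta a_0^{-1}$ has the same term of order $-n$ as $H$. Its commutator $[a_0L,H_1]=\zeta-L^{-1}\circ\zeta L$ has linear coefficients. So Lemma 4 shows, successively for $n<k\leq\kappa$, that the coefficient of $\Lambda^{-k}$ in $H-H_1$ is constant. These constants, and the constant operator $\zeta_0L^{-1}$, can be absorbed into $f$. $\Box$

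To compare (\ref{C}) with (\ref{C2}), encode $a_j\Lambda^r$ by $w^{-j}t^{j-r}$. Composition with $\Lambda^{-1}$ on the left or on the right becomes multiplication by $w$ or $t$, respectively. By (\ref{C}), the cofactor is encoded by $(1-t)\Phi$, where
\begin{equation}
\Phi=-\sum_{i+l<n}f_i\Sigma_lw^it^{l-n}-\sum_{i+l<n}\bar f_i\bar\Sigma_lw^{-b-i}t^{b+n-1-l}.
\label{Phi}
\end{equation}
The first sum has negative total degree, and the second has total degrees $0,\ldots,n-1$. Formula (\ref{C2}) says that, in total degrees at most $\kappa-n$,
\begin{equation}
\Phi=-t^{-n}f(w)V(t)+\zeta(t/w)\left(f(w)F(t)-(w/t)^nU(w)\Sigma(t)\right),
\label{key}
\end{equation}
where $\zeta(x)=\sum\zeta_jx^j$.

\subsection{The type S. End of the proof of Theorem 1}

Call a monomial $a_{x_0}\cdots a_{x_{m-1}}$ with $x_0<\cdots<x_{m-1}$ a {\it chain} if its gaps are at most $n$ and its width exceeds $N-n$. Deleting an inner variable of a chain creates a gap greater than $n$. It follows from (\ref{rho}) that a chain has coefficient $1$ in $\rho_m$ if it contains $a_0$, and coefficient $0$ otherwise. Also, for $j>N-n$, all monomials of $\theta_j\rho_m$ are chains from $a_0$ to $a_j$.

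Put $k=\min(s,n-1)$. Proposition 4 and its reflection now give two facts.

(a) The monomials of $I$ with $x_{m-1}\geq N-k$ are chains with $x_0\leq0$. Each such chain has coefficient $f_{-x_0}$.

(b) The monomials of $I$ with $x_0\leq k-s$ are chains with $x_{m-1}\geq b$. Each such chain has coefficient $\lambda\bar f_{x_{m-1}-b}$.

{\it Case 1: $s\leq n-1$.} Apply (a) and (b) to a chain from $a_{-i}$ to $a_b$, where $0\leq i\leq s$. We get $f_i=\lambda$, so all these numbers equal $1$. The same holds for $\bar f_i$. For $s=n-1$ this is (\ref{goal}).

Let $s\leq n-2$. By (a) and (b), $I=S+R$, where $R$ involves only $a_1,\ldots,a_{b-1}$. Moreover, the forms $c_n,\ldots,c_{n-s}$ are those of ${\cal E}$. Subtract the equations (\ref{depth}) with $k=s+1$ for $I$ and for $S$. With $B=\partial_{b-1}R$ and some linear form $\xi$, the result is
\[
(\Lambda^{-1}-1)\left(\beta R+(\beta-1)S\right)+\xi\Lambda^{n-s-1}A+a_{b-1}B-a_0\Lambda^nB=0.
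\]
The second term is divisible by $a_{n-s-1}$ and by $a_{b-1}$. The monomial $\Pi$ occurs only through $S$, so $\beta=1$.

A monomial of $a_0\Lambda^nB$ contains $a_0$ but not $a_{n-s-1}$, so it can cancel only against $\Lambda^{-1}R$. Hence $B$ involves only $a_1,\ldots,a_{b-n-2}$. The terms containing $a_{b-1}$ now give $\xi=0$, and we are left with
\[
(1-\Lambda^{-1})R=a_{b-1}B-a_0\Lambda^nB.
\]
If $R\neq0$, Lemma 2 shows that its monomials have width at least $(m-1)(n+1)>b$. Therefore $R=0$ and $I=S$.

{\it Case 2: $n\leq s\leq2n-2$.} For $0\leq i<n$, let $\mu_i$ be the chain with $x_0=n-1-s$ and gaps $n,\ldots,n,i+1$. It ends at $a_{b+i}$. By (b), its coefficient is $\lambda\bar f_i$. Since $N-(b+i)\leq\kappa$, the coefficient can also be read from $\Theta=G\circ\Theta_0$ and (\ref{G2}).

Suppose that $x_1>0$. Then $f\circ\Theta_0$ contributes $f_{s-n+1}$. Every monomial contributed by $\zeta$ has a factor $\Lambda^{-n-r}(\nu/a_0)$, where $r\geq0$ and $\nu$ is a chain starting at $a_0$. This factor has $m-1$ variables and gaps at most $n$. It starts at a nonpositive index and ends at $b+i$. So it cannot divide $\mu_i$, and
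\begin{equation}
\lambda\bar f_i=f_{s-n+1}\qquad\mbox{whenever}\;\;x_1>0.
\label{cmp}
\end{equation}
For $m\geq3$ we always have $x_1>0$. Then all $\bar f_i$ with $i<n$ equal $\bar f_0=1$. Together with the reflected statement, this gives (\ref{goal}).

Let $m=2$ and put $r=s-n+1=1-b$. By (\ref{cmp}) and its reflection, $f_i=\lambda\bar f_i=f_r$ for $r\leq i<n$. If $f_r=0$, then (\ref{C}) gives $J=\bar J=0$, so $\kappa=\bar\kappa=2n-1$. This situation is included in Case 3.

If $f_r\neq0$, then $J=n-r\geq1$ and $C_J=\bar f_{n-1}(\Lambda^{-1}-1)\neq0$. The lowest power of $w$ in (\ref{key}) gives $\zeta_JF\equiv-\bar f_{n-1}$ modulo $t^r$. Hence $f_0=\cdots=f_{r-1}=1$. Let $\pi$ be the coefficient of $a_0^2$ in $I$. By (a) and (\ref{C}), the coefficients of $a_0a_n^2$ and of $a_{-r}a_J^2$ in (\ref{det}) give
\[
-1=-\pi,\qquad -f_r=\bar f_{n-1}(f_{r-1}-f_r)-f_r\pi.
\]
So $f_r=1$. With the reflected statement, we again obtain (\ref{goal}).

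{\it Case 3: $\kappa=\bar\kappa=2n-1$.} This includes all $s\geq2n-1$. Relation (\ref{key}) now holds in all total degrees less than $n$.

Suppose first that $\zeta=0$. Regard $f$ and $V$ as polynomials of degree less than $2n$, and put $\delta=-b$. Comparing (\ref{key}) with the second sum in (\ref{Phi}), we find that $f_\delta V_{2n-1-\delta}=1$, and that
\[
\fl
f_iV_l=0\qquad\mbox{if}\;\;n\leq i+l<2n\;\;\mbox{and either}\;\;i>\delta\;\;\mbox{or}\;\;l>2n-1-\delta.
\]
If $i=\deg f>\delta$, then $V_l=0$ for $n-i\leq l<2n-i$. Since $V_0=1$, we have $i<n$. But then the coefficient of $t^{2n-1-i}$ in $fV$ is zero, whereas in $\chi$ it is positive. So $\deg f=\delta$, and symmetrically $\deg V=2n-1-\delta$.

Thus $fV=\chi$ exactly, and $\Phi=-t^{-n}f(w)V(t)$. This means that ${\cal C}=f\circ a_0K\circ f^{-1}$. Lemma 3 gives $I=f(\Lambda^{-1})\rho_m$. As $\chi$ is self-reciprocal, $I$ belongs to the series (ii). The case $\bar\zeta=0$ follows by reflection.

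It remains to consider $\zeta\neq0$ and $\bar\zeta\neq0$. We now truncate $f,U,F,\Sigma$ and their barred versions modulo $t^n$.

Suppose that $\zeta_j\neq0$ for some $j<0$, and take the least such $j$. The lowest power of $t$ on the right of (\ref{key}) is $t^{j-n}$, with coefficient $-\zeta_jw^{n-j}U(w)$. Comparison with (\ref{Phi}) gives $j-n=b+k$ for some $0\leq k<n$, so that $b<-n$, and
\begin{equation}
\deg\bar\Sigma=n-1-k,\qquad U\propto\sum_{i=0}^k\bar f_it^{k-i}.
\label{alt}
\end{equation}
Suppose instead that $\zeta_j\neq0$ for some $j>0$, and take the greatest such $j$. The lowest power of $w$ is $w^{-j}$, with coefficient $\zeta_jt^jF(t)$. This gives $j=b+n-1-k$ for some $0\leq k<n$, so that $b>1-n$, and
\[
\deg\bar f=n-1-k,\qquad F\propto\sum_{l=0}^k\bar\Sigma_lt^{k-l}.
\]
The value of $b$ decides between these alternatives, so the same one occurs at both ends. They are interchanged by the substitution $(U,f,\Sigma)\leftrightarrow(F,\Sigma,f)$. It preserves the relations $f\equiv U/(1-t)$ and $(1-t)U\Sigma\equiv1$ modulo $t^n$, and also condition (\ref{goal}). So it suffices to treat (\ref{alt}).

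By (\ref{alt}) and its reflection, the polynomial $(1-t)U\Sigma$ has degree $n+k-\bar k\geq1$. It is congruent to $1$ modulo $t^n$, so $k\geq\bar k$. By symmetry $k=\bar k$, and therefore $(1-t)U\Sigma=1-t^n$. Hence all roots of $U$ lie on the unit circle.

If $k\geq1$, it follows that $U_{k-1}/U_k$ is the complex conjugate of $U_1$. On the other hand, (\ref{alt}) gives $U_{k-1}/U_k=\bar f_1=1+\bar U_1$, where the bar still denotes reflection. Thus $\mathrm{Re}\,U_1=1+\mathrm{Re}\,\bar U_1$. The reflected equality is $\mathrm{Re}\,\bar U_1=1+\mathrm{Re}\,U_1$, a contradiction. So $k=0$ and $U=\bar U=1$, which is (\ref{goal}). Theorem 1 is proved. $\Box$

\section{Periodicity conditions and Volterra lattice}

Throughout this section, $I$ satisfies the assumptions of Theorem 1 on the degree and the coefficients.

{\bf Corollary 1.} {\it If $n=1$, or if the order of $I$ is at least $2mn$, then $I$ is admissible if and only if it is a multiple of a shift of $T_s^{(n,m)}$ or $S_s^{(n,m)}$. For $n\geq2$ the bound $2mn$ is sharp.}

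{\bf Proof.} The polynomials (ii) have order $2(m-1)n+\deg f\leq2mn-1$, and those in (iii) have order at most $(m-1)(n+1)<2mn$. For $n=1$ we have $\chi=1+x$, so (ii) is contained in (i) by (\ref{Srho}). The monomials $\Pi_n=S_0^{(n,m)}(0)$ and $\Pi_{n+1}=T_{m-1}^{(n,m)}(0)$ also belong to (i).

For $n\geq2$, the polynomial $\chi(\Lambda^{-1})\rho_m$ has order $2mn-1$. By (\ref{C}), its cofactor has $c_{n-1}=a_0-2a_{-1}$. In (\ref{Ep}) this coefficient involves one variable only. By uniqueness of the cofactor, the polynomial is not in the series (i). $\Box$

The same list settles the question of longer periods, when compatibility is understood as in our definition.

{\bf Corollary 2.} {\it Let $d\geq2$. The derivative $DI$ lies in the ideal generated by all $I_{i+d}-I_i$ if and only if $I$ is a multiple of a shift of $f(\Lambda)\rho_m$, where $(1+x+\cdots+x^{d-1})f(x)$ divides $\chi(x)$. Within the series {\rm (i)}, this happens exactly for $S^{(n,m)}_{mn-1}$ with $d\mid n+1$ and for $S^{(n,m)}_{mn}$ with $d\mid n$.}

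{\bf Proof.} Such an $I$ is admissible. Since the cofactor is unique, the condition means that every $C_j$ is divisible by $\Lambda^d-1$. For the series (ii), each nonzero $C_j$ is a monomial multiple of $K/f$, which gives the stated criterion. For $\Pi_e$ with $e<n$, the bracket in (\ref{gam}) vanishes only at $y=1$, so the condition fails.

For the series (i), use (\ref{Ep}). If $p\geq1$, then $C_{-n}=1-\Lambda$. If $p\leq-2$, then $C_{-1}=1-\Lambda^n$ and, for $n\geq2$, $C_{-2}=1-\Lambda^{n-1}$. In both cases the condition fails. The remaining values $p=0,-1$ correspond to the polynomials (\ref{Srho}). $\Box$

\section{Conclusion}

We have found all admissible homogeneous polynomials of degree $m\geq3$ for the INB lattice of any order, and all those of degree $2$ with nonnegative coefficients. Svinin's polynomials exhaust them for the Volterra lattice, and for any $n$ in orders at least $2mn$. For $n\geq2$ the list is completed by the series (ii) and (iii). As a consequence, admissibility for the single flow (\ref{inb}) implies consistency with the whole hierarchy.

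Our proof uses the polynomial form of the compatibility identity, and also the conservation of $I$. It does not cover constraints which are compatible only after division by other polynomials, or periodicity conditions under which $I$ is not conserved. Linear polynomials, and quadratic ones with arbitrary coefficients, are not classified here either. A natural next problem is the non-homogeneous case. By Proposition 1, the linear combinations $\sum_k\gamma_kq_k^{p-kn}$ with fixed $p$ already provide a large family of examples, compare \cite{s14}.

\end{document}
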